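\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[KPZ universality in free probability]{KPZ universality in free probability via subordination}
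\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study directed polymers whose weights are free positive random variables. For every non-degenerate weight distribution on $(0,\infty)$ with finite variance, we prove that the logarithm of the partition function fluctuates on the scale $n^{1/3}$, decorrelates on the scale $n^{2/3}$ and has a universal limit law. We allow general initial data and several space-time points, and we obtain the same limits for $N\times N$ random matrix weights when $N\gg n^{2/3}$. Our main tool is an integrated form of subordination. It gives an exact formula for the $S$-transform of the partition function on any finite acyclic network.
\end{abstract}

\maketitle

\section{Introduction}

Matsumoto and Yor \cite{MY} found a pair of independent random variables $X,Y$, with GIG and Gamma laws, for which $(X+Y)^{-1}$ and $X^{-1}-(X+Y)^{-1}$ are again independent. They were studying an exponential functional of Brownian motion that is now understood as the partition function of a directed polymer \cite{OY}. Independence properties of this kind have since become a standard way of solving polymer models.

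On the square lattice the partition functions are defined by
\begin{equation}\label{classical}
Z_{i,j}=(Z_{i-1,j}+Z_{i,j-1})\,W_{i,j},
\end{equation}
where the weights $W_{i,j}>0$ are independent and identically distributed. For inverse Gamma weights, the Lukacs independence property was used in \cite{Sep} to show that at distance $n$ the fluctuations of $\log Z$ have order $n^{1/3}$ and the transversal scale is $n^{2/3}$. The Tracy--Widom limit was obtained in \cite{BCR}. The Kardar--Parisi--Zhang (KPZ) universality conjecture asserts that the same happens for every sufficiently integrable non-degenerate weight. Characterization theorems show the limits of the method: under regularity assumptions, only four models, built from Gamma and Beta laws, have the required independence property \cite{CN}.

The Lukacs and Matsumoto--Yor properties have analogues in free probability \cite{SzL,SzMY}, and these single out just as few laws. \'Swieca \cite{Sw} showed, by means of subordination and Boolean cumulants, that two constant regressions already force the free-GIG and free Poisson distributions. This leaves the question of what happens for all the other laws. The non-commutative form of \eqref{classical} is
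\begin{equation}\label{quadrant}
\bZ_{i,j}=(\bZ_{i-1,j}+\bZ_{i,j-1})^{1/2}\,\bW_{i,j}\,(\bZ_{i-1,j}+\bZ_{i,j-1})^{1/2},
\end{equation}
with $\bZ_{0,0}=1$ and $\bZ_{i,j}=0$ outside the quadrant. It was introduced in \cite{ABO} for inverse Wishart matrices of a fixed size, and was studied further in \cite{KLD,BO}. In free probability, earlier work concerns models with no spatial direction, namely products of free variables \cite{Tu,HM} and free perpetuities \cite{GBL,BKS}. The search for a non-commutative polymer was the stated motivation of \cite{GBL}.

In this paper we prove the free analogue of the KPZ universality conjecture for \eqref{quadrant}. Let the weights be free and have a common law on $(0,\infty)$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $p\in(0,1)$, $q=1-p$, $i=\lfloor pn\rfloor$ and $j=n-i$. We show that, as $n\to\infty$,
\begin{equation}\label{intro}
\frac{\log\bZ_{i,j}-\log\binom ni}{\big(\sigma^4n/(2pq)\big)^{1/3}}
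\ \xrightarrow{\ \text{distr.}\ }\
\frac1\pi\sqrt{|x|}\;\mathbf 1_{[-(3\pi/2)^{2/3},\,0]}(x)\,dx .
\end{equation}
The limit does not depend on the weights, and the convergence fails when the variance is infinite. Formula \eqref{intro} is a special case of Theorem \ref{thfree}, which gives a universal limit for general initial data and for positive linear combinations of partition functions at several space-time points. From it we deduce that the correlation length has order $n^{2/3}$.

Theorem \ref{thmatrix} gives the same limits for $N\times N$ random matrices, with $n$ and $N$ growing together and $N\gg n^{2/3}$. It covers the model of \cite{ABO}, as well as invariant weights with an arbitrary fixed spectrum bounded away from $0$ and $\infty$. We are not aware of earlier results on KPZ scaling for free weights or for matrix weights of growing size. We make no claim about fixed $N$, and in particular none about the classical conjecture.

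The two summands in \eqref{quadrant} are not free, so free convolutions cannot be applied step by step. We instead remove the weights one at a time, starting from the last one. Subordination replaces each weight by a scalar, and the result is the exact formula
\begin{equation}\label{introexact}
-\int_0^m\log S_{\bZ}(-s)\,ds=\max_Q\Big\{m\cH(Q)-\sum_v\int_0^{mQ(v)}\log S_{\bW_v}(-s)\,ds\Big\}.
\end{equation}
Here $S$ is the $S$-transform, $Q$ is a probability measure on polymer paths, $\cH(Q)$ is its entropy, and $Q(v)$ is the probability of visiting $v$. (See Theorem \ref{thexact}.) Thus a free polymer is a classical path measure that pays a convex price for congestion. On large scales only the quadratic term of this price matters, which explains universality.

Several ingredients have antecedents. The subordination relation that we integrate is of the type studied in \cite{Bi,LS,Sw}. Variational formulas for the logarithmic potential of a single free convolution were given in \cite{AJ,CBG}. Our limiting variational problem is a mean field planning problem. For one endpoint, this problem and its parabolic solution are known from the lower tail of the KPZ equation \cite{KK,KMS,LT,LiS}. There they describe rare events, whereas here they describe the typical spectrum.

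Section \ref{background} collects the facts from free probability that we need, and Section \ref{polymers} defines the models. In Section \ref{technical} we prove \eqref{introexact}, analyse its scaling limit and derive its substitutes for matrices. The universality theorems are stated and proved in Section \ref{main}.

\section{Background and notation}\label{background}

Throughout, $(\calA,\varphi)$ denotes a finite von Neumann algebra with a faithful normal tracial state. Random variables are operators affiliated with $\calA$, and they may be unbounded. A random variable $\bX$ is \emph{admissible} if it is positive, has trivial kernel and satisfies $\varphi(\bX)<\infty$. Its distribution $\mu_\bX$ is then a probability measure on $(0,\infty)$ with finite mean.
\providecommand{\calA}{\mathcal{A}}

\subsection{The Fuglede--Kadison determinant}
The operators $\bK$ with $\varphi(\log^+|\bK|)<\infty$ form an algebra, on which $\bK\mapsto\exp\varphi(\log|\bK|)$ is multiplicative \cite[Proposition 2.5]{HS}. We also use that $\bK\bK^*$ and $\bK^*\bK$ have the same distribution.

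\subsection{The $S$-transform}
For an admissible $\bX$ put
$$F_\bX(h)=\varphi\big(\log(1+e^h\bX)\big),\qquad h\in\R.$$
This function is smooth and strictly convex, and $F_\bX'$ maps $\R$ onto $(0,1)$. On $(-1,0)$ the $S$-transform is given by
\begin{equation}\label{Sdef}
S_\bX(-m)=e^h\,\frac{1-m}{m},\qquad\text{where } m=F_\bX'(h).
\end{equation}

\begin{proposition}[\cite{BV}]\label{Smult}
If $\bX$ and $\bY$ are free and admissible, then $\bP=\bX^{1/2}\bY\bX^{1/2}$ is admissible and $S_\bP=S_\bX S_\bY$ on $(-1,0)$.
\end{proposition}

For $0\le m<1$ and $h\in\R$ we define
$$\Lambda_\bX(m)=-\int_0^m\log S_\bX(-s)\,ds,\qquad I_\bX(h)=\sup_{0\le m<1}\{\Lambda_\bX(m)-mh\},$$
and we write $\ent(m)=-m\log m-(1-m)\log(1-m)$. The following facts are essentially known (cf.\ \cite{BV,HM}).

\begin{lemma}\label{lemS}
Let $\bX$ be admissible.
\begin{enumerate}
\item $\Lambda_\bX$ is finite and concave on $[0,1)$, and $\Lambda_\bX'(0+)=\log\varphi(\bX)$.
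\item For $h\in\R$ and $0<m<1$ we have $F_\bX(h)\ge mh+\ent(m)+\Lambda_\bX(m)$, with equality if and only if $m=F_\bX'(h)$.
\item If $\varphi(\bX)=1$, then $-\Lambda_\bX'(m)/m\to\varphi(\bX^2)-1\in[0,\infty]$ as $m\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=e^h$ and $m=F_\bX'(h)=\int\frac{ux}{1+ux}\,\mu_\bX(dx)$. By \eqref{Sdef}, $1/S_\bX(-m)$ is the mean of the probability measure proportional to $(1+ux)^{-1}\mu_\bX(dx)$. For $u<u'$ the ratio $(1+ux)/(1+u'x)$ decreases in $x$, so this mean is non-increasing in $u$. It tends to $\varphi(\bX)$ as $u\to0$. This proves (1).

The function $m\mapsto\min_h\{F_\bX(h)-mh\}$ has derivative $-h=\ent'(m)+\Lambda_\bX'(m)$. It vanishes at $0+$, because $u\sim m/\varphi(\bX)$. Hence it equals $\ent+\Lambda_\bX$, which gives (2).

If $\varphi(\bX)=1$, then $u/m\to1$ and
$$S_\bX(-m)-1=\frac um\int\frac{1-x}{1+ux}\,\mu_\bX(dx)=\frac{u^2}m\int\frac{x^2-x}{1+ux}\,\mu_\bX(dx).$$
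Also $S_\bX(-m)\to1$, so (3) follows by monotone convergence.
\end{proof}

\section{Free polymers}\label{polymers}

\subsection{Networks}
\begin{definition}
A \emph{network} is a finite linearly ordered set $V$ together with non-negative numbers $a_v$, $b_v$ and $c_{uv}$ for $u<v$. A \emph{path} is a sequence $\pi=(v_0<\dots<v_k)$, $k\ge0$, for which
$$r(\pi)=b_{v_0}c_{v_0v_1}\cdots c_{v_{k-1}v_k}a_{v_k}>0.$$
We assume that every vertex lies on a path. Given positive weights $\bW_v$, the \emph{partition function} $\bZ$ is defined by
$$\bT_v=b_v+\sum_{u<v}c_{uv}\bZ_u,\qquad \bZ_v=\bT_v^{1/2}\bW_v\bT_v^{1/2},\qquad \bZ=\sum_va_v\bZ_v.$$
\end{definition}

If the weights are free and admissible, then $\bT_v$, $\bZ_v$ and $\bZ$ are admissible by induction. For scalar weights $e^{h_v}$ the partition function is
$$z(h)=\sum_\pi r(\pi)e^{h(\pi)},\qquad h(\pi)=\sum_{v\in\pi}h_v.$$
For a probability measure $Q$ on paths we put
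$$Q(v)=Q\{\pi:v\in\pi\},\qquad \cH(Q)=\sum_\pi Q(\pi)\log\frac{r(\pi)}{Q(\pi)}.$$
The function $\cH$ is concave. By Jensen's inequality,
\begin{equation}\label{gibbs}
\log z(h)\ge\cH(Q)+\sum_vQ(v)h_v,
\end{equation}
with equality when $Q(\pi)$ is proportional to $r(\pi)e^{h(\pi)}$.

\begin{remark}\label{elim}
Let $v$ be the last vertex, so that $a_v>0$, and let $a_0>0$. Then
$$a_0+\bZ=\bB+\bT^{1/2}\bW_v\bT^{1/2},\qquad \bB=a_0+\sum_{u<v}a_u\bZ_u,\quad \bT=a_v\bT_v,$$
and $\bB$, $\bT$ depend only on the earlier weights. For a scalar $t>0$, the operator $\bB+t\bT$ again has the form $a_0'+\bZ'$. Here $a_0'=a_0+ta_vb_v$, and $\bZ'$ belongs to the network on $V\setminus\{v\}$ with $a_u'=a_u+ta_vc_{uv}$.
\end{remark}

\subsection{The lattice model and its scaling}\label{lattice}
Fix $p\in(0,1)$, $q=1-p$ and $\sigma>0$. The height and length scales are
\begin{equation}\label{scales}
H=\Big(\frac{\sigma^4n}{2pq}\Big)^{1/3},\quad L=(2pq\sigma^2n^2)^{1/3},\qquad\text{so that}\quad L^2=2pq\,nH,\quad HL=\sigma^2n.
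\end{equation}
From now on, indices $(k,y)$ denote time and position. Given weights $\bW_{k,y}$, $k\ge1$, $y\in\mathbb Z$, and scalar initial data $\bZ_{0,y}=b_n(y)\ge0$, we put
\begin{equation}\label{rec}
\bT_{k,y}=q\bZ_{k-1,y}+p\bZ_{k-1,y-1},\qquad \bZ_{k,y}=\bT_{k,y}^{1/2}\bW_{k,y}\bT_{k,y}^{1/2}.
\end{equation}
If $b_n=\mathbf 1_{\{0\}}$, then $\bZ_{k,y}$ is $p^yq^{k-y}$ times the solution of \eqref{quadrant} at $(y,k-y)$.

We assume that $H^{-1}\log b_n$ is bounded above uniformly in $n$, and that it converges in the following sense to an upper semicontinuous function $f:\R\to[-\infty,\infty)$, $f\not\equiv-\infty$.
\begin{enumerate}
\item[(I1)] If $y_n/L\to x$, then $\limsup H^{-1}\log b_n(y_n)\le f(x)$.
\item[(I2)] For each $x$ there are integers $y_n(x)$ with $y_n(x)/L\to x$ and $H^{-1}\log b_n(y_n(x))\to f(x)$.
\end{enumerate}
The basic examples are \emph{point} data, $b_n=\mathbf 1_{\{0\}}$ with $f(0)=0$ and $f=-\infty$ elsewhere, and \emph{flat} data, $b_n\equiv1$ with $f\equiv0$.

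Fix finitely many distinct points $(t_i,x_i)\in(0,\infty)\times\R$ and real numbers $\alpha_i$. We study
\begin{equation}\label{Zn}
\bZ^{(n)}=\sum_ie^{H\alpha_i}\bZ_{n_i,y_i},\qquad n_i=\lfloor t_in\rfloor,\quad y_i=\lfloor pn_i+x_iL\rfloor.
\end{equation}
For commuting variables, $H^{-1}\log\bZ^{(n)}$ is $\max_i(\alpha_i+H^{-1}\log\bZ_{n_i,y_i})$ up to $O(1/H)$. The laws of these variables therefore play the role of joint distribution functions.

For large $n$, $\bZ^{(n)}$ is the partition function of a network. Its paths are the sequences $(k,\pi_k)_{0\le k\le n_i}$ with $\pi_k-\pi_{k-1}\in\{0,1\}$, $\pi_{n_i}=y_i$ and $b_n(\pi_0)>0$. The number $r(\pi)$ is $b_n(\pi_0)e^{H\alpha_i}$ times the probability of the steps of $\pi$ for the Bernoulli($p$) walk. The vertices at time $0$ carry the weight $1$.

\subsection{The limiting variational problem}
Let $\Omega_i$ be the space of continuous $\gamma:[0,t_i]\to\R$ with $\gamma(t_i)=x_i$, with the uniform topology, and let $\Omega$ be the disjoint union of the $\Omega_i$. For $\gamma\in\Omega_i$ put
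$$\theta(\gamma)=f(\gamma(0))+\alpha_i-\int_0^{t_i}\dot\gamma^2\,dt,\qquad \langle g,\gamma\rangle=\int_0^{t_i}g(t,\gamma(t))\,dt,$$
with $\theta(\gamma)=-\infty$ if $\gamma$ is not absolutely continuous. The function $\theta$ is upper semicontinuous and bounded above, and its superlevel sets are compact.

A finite measure $M$ on $\Omega$ has an occupation measure $\rho_M$ on $[0,\max t_i]\times\R$, defined by $\int g\,d\rho_M=\int\langle g,\gamma\rangle\,M(d\gamma)$. We write $\|\rho_M\|$ for the $L^2$ norm of its density, and put $\|\rho_M\|=\infty$ if there is no density. For $0\le m\le1$ let
\begin{equation}\label{Phi}
\Phi(m)=\sup_{M(\Omega)=m}\Big\{\int\theta\,dM-\frac12\|\rho_M\|^2\Big\}.
\end{equation}
This function depends only on $f$ and the $(t_i,x_i,\alpha_i)$. It is concave, $\Phi(0)=0$ and $\Phi(m)\le Cm$. It is also finite. To see this, choose $x$ with $f(x)>-\infty$ and use the paths $x+(x_1-x)t/t_1+\xi\,(t(t_1-t))^{2/3}$ with $\xi$ uniform on $[0,1]$.

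\begin{definition}\label{defnu}
We denote by $\nu$ the law of $\Phi'(U)$, where $U$ is uniform on $(0,1)$.
\end{definition}

Since $m\Phi(1)\le\Phi(m)\le Cm$, the function $\Phi$ is continuous at $0$. Concavity then gives
\begin{equation}\label{Psi}
\Psi(s):=\int(s+x)_+\,\nu(dx)=\sup_{0<m<1}\{ms+\Phi(m)\}=\sup_{0\le m\le1}\{ms+\Phi(m)\}.
\end{equation}

\section{Variational interpretation of the recursion}\label{technical}

\subsection{Subordination and an exact formula}

\begin{lemma}\label{onestep}
Let $\bB$, $\bT$ and $\bW$ be admissible, with $\bB\ge c>0$. Assume that $\bW$ is free from a von Neumann algebra $\mathcal B$ with which $\bB$ and $\bT$ are affiliated. Then
\begin{equation}\label{onestepeq}
\varphi\big(\log(\bB+\bT^{1/2}\bW\bT^{1/2})\big)=\min_{h\in\R}\Big\{\varphi\big(\log(\bB+e^h\bT)\big)+I_\bW(h)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\bK=\bB^{-1/2}\bT^{1/2}$, $\bC=\bK^*\bK$ and $\bP=\bW^{1/2}\bC\bW^{1/2}$. The variable $\bC\le\bT/c$ is admissible and free from $\bW$. We have
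$$\bB+\bT^{1/2}\bW\bT^{1/2}=\bB^{1/2}(1+\bK\bW\bK^*)\bB^{1/2},\qquad \bB+e^h\bT=\bB^{1/2}(1+e^h\bK\bK^*)\bB^{1/2}.$$
By multiplicativity of the determinant, \eqref{onestepeq} is equivalent to
$$F_\bP(0)=\min_h\{F_\bC(h)+I_\bW(h)\}.$$
Let $m=F_\bP'(0)$. Proposition \ref{Smult} and Lemma \ref{lemS}(2) give, for every $h$,
$$F_\bP(0)=\big[mh+\ent(m)+\Lambda_\bC(m)\big]+\big[\Lambda_\bW(m)-mh\big]\le F_\bC(h)+I_\bW(h).$$
Now take $h=\Lambda_\bW'(m)=-\log S_\bW(-m)$. The second bracket equals $I_\bW(h)$ by concavity. Moreover,
$$S_\bC(-m)=\frac{S_\bP(-m)}{S_\bW(-m)}=e^h\,\frac{1-m}m.$$
So $m=F_\bC'(h)$ by \eqref{Sdef}, and the first bracket equals $F_\bC(h)$.
\end{proof}

\begin{remark}
Suppose that the variables are bounded. Keep the minimizer $h$ fixed, perturb $\bB$ inside $\mathcal B$, and differentiate \eqref{onestepeq}. This gives
$$\varphi\big((\bB+\bT^{1/2}\bW\bT^{1/2})^{-1}\mid\mathcal B\big)=(\bB+e^h\bT)^{-1}.$$
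For $\bB=\bX-z$ with $z<0$, $\bT=1$ and $\bW=\bY$, this is Biane's subordination relation \cite{Bi}, with $e^h=z-\omega_1(z)$. The latter function is the series of Boolean cumulants used in \cite{LS,Sw}. The integrated form is convenient because it can be iterated.
\end{remark}

\begin{theorem}\label{thexact}
Let $\bZ$ be the partition function of a network with free admissible weights, not necessarily identically distributed. Then
\begin{equation}\label{exact1}
\varphi\big(\log(1+\bZ)\big)=\min_{h\in\R^V}\Big\{\log(1+z(h))+\sum_vI_{\bW_v}(h_v)\Big\},
\end{equation}
and for $0<m<1$,
\begin{equation}\label{exact2}
\Lambda_\bZ(m)=\max_Q\Big\{m\cH(Q)+\sum_v\Lambda_{\bW_v}(mQ(v))\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{exact1}, with any $a_0>0$ in place of $1$, follows from Lemma \ref{onestep} and Remark \ref{elim} by induction on $|V|$.

Denote the supremum over $Q$ in \eqref{exact2} by $\Lambda^*(m)$, and apply \eqref{exact1} to $e^s\bZ$. We use three inequalities: $\log(1+y)\ge m\log y+\ent(m)$, then \eqref{gibbs}, and finally
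$$I_{\bW_v}(h_v)+mQ(v)h_v\ge\Lambda_{\bW_v}(mQ(v)).$$
Together they give
\begin{equation}\label{weak}
F_\bZ(s)\ge ms+\ent(m)+\Lambda^*(m),\qquad s\in\R,\ 0<m<1.
\end{equation}

Fix $s$ and let $h$ be a minimizer. Put $m=e^sz(h)/(1+e^sz(h))$, and let $Q(\pi)$ be proportional to $r(\pi)e^{h(\pi)}$. The first two inequalities are then equalities. The derivative of $\log(1+e^sz(h))$ in $h_v$ is $m_v=mQ(v)\in(0,1)$. Since $I_{\bW_v}$ is convex, it follows that $h_v$ minimizes $t\mapsto I_{\bW_v}(t)+m_vt$. The minimum of this function is $\Lambda_{\bW_v}(m_v)$, attained at $t=\Lambda_{\bW_v}'(m_v)$. So the third inequality is an equality too.

Thus $Q$ attains $\Lambda^*(m)$, and \eqref{weak} is an equality at $(s,m)$. Since \eqref{weak} holds for every value of the first variable, $m=F_\bZ'(s)$. Lemma \ref{lemS}(2) now gives $\Lambda^*(m)=\Lambda_\bZ(m)$. As $s$ runs over $\R$, $m$ runs over $(0,1)$.
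\end{proof}

\subsection{Asymptotics of the scalar problems}
This subsection concerns the network of Section \ref{lattice} and involves no operators. We fix a sequence $\tau_n\ge0$ with $\tau_n=o(n^{-2/3})$. It will be zero for free weights.

\begin{proposition}\label{upper}
Let $J_n:[0,\infty)\to[0,\infty]$ satisfy $J_n(0)=0$. Assume that for every $\eps>0$ there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{condU}
J_n(w)\le(1+\eps)\frac{(w+\tau_n)^2}{2\sigma^2},\qquad 0\le w\le\delta.
\end{equation}
Then for every $s\in\R$,
$$\limsup_{n\to\infty}\frac1H\inf_w\Big\{\log\big(1+e^{Hs}z(-w)\big)+\sum_vJ_n(w_v)\Big\}\le\Psi(s),$$
where the infimum is over $w\in[0,\infty)^V$ vanishing at time $0$.
\end{proposition}

\begin{proof}
Let $g\ge0$ be continuous with compact support in $[0,\max t_i]\times\R$. For $k\ge1$ take
$$w_{k,y}=\frac Hn\,g\Big(\frac kn,\frac{y-pk}L\Big).$$
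We have $H/n\to0$, $\tau_n=o(H/n)$ and $HL=\sigma^2n$. A Riemann sum therefore gives
$$\limsup\frac1H\sum_vJ_n(w_v)\le\frac12\|g\|^2.$$

Next,
$$z(-w)=\sum_ie^{H\alpha_i}\,\E_i\big[b_n(\pi_0)e^{-w(\pi)}\big],$$
where under $\E_i$ the path is a Bernoulli walk run backwards from $(n_i,y_i)$. Since $\sqrt n\ll L\ll n$, the moderate deviation theorem of \cite{Mog} applies. It says that the rescaled path $\gamma_n(t)=(\pi_{nt}-pnt)/L$, linearly interpolated, satisfies a large deviation principle in the uniform topology. The speed is $L^2/(2pqn)=H$, and the good rate function is $\int\dot\gamma^2$ on $\Omega_i$ and $+\infty$ elsewhere.

The functionals $H^{-1}(\log b_n(\pi_0)-w(\pi))$ are uniformly bounded above. By (I1), their upper limit is at most $f(\gamma(0))-\langle g,\gamma\rangle$ whenever $\gamma_n\to\gamma$. This is all that is used in the proof of the upper bound in Varadhan's lemma \cite[Lemma 4.3.6]{DZ}, which covers a level set of the rate function by finitely many balls. Hence
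$$\limsup\frac1H\log z(-w)\le\sup_{\gamma\in\Omega}\{\theta(\gamma)-\langle g,\gamma\rangle\}.$$
It follows that the upper limit in the statement is at most $\sup_M\cJ(M,g)$, where $M$ runs over measures of mass at most $1$ and
$$\cJ(M,g)=\int\big(s+\theta(\gamma)-\langle g,\gamma\rangle\big)\,M(d\gamma)+\frac12\|g\|^2.$$

It remains to choose $g$. For each $M$,
$$\inf_g\cJ(M,g)=sM(\Omega)+\int\theta\,dM-\frac12\|\rho_M\|^2\le\Psi(s).$$
Let $c>\Psi(s)$. The sets $\{M:\cJ(M,g)\ge c\}$ are weakly compact, by the properties of $\theta$, and their intersection over all $g$ is empty. So there are $g_1,\dots,g_l$ with $\min_j\cJ(M,g_j)<c$ for all $M$.

The vectors $(\cJ(M,g_j))_{j\le l}$ with $\int\theta\,dM>-\infty$ form a convex set that misses $[c,\infty)^l$. Separating the two sets, we find $c_j\ge0$ with sum $1$ such that $\sum_jc_j\cJ(M,g_j)\le c$ for all $M$. Since $\cJ$ is convex in $g$, the function $g=\sum_jc_jg_j$ satisfies $\sup_M\cJ(M,g)\le c$.
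\end{proof}

\begin{proposition}\label{lower}
Let $0<m<1$, and let $\ell_n:[0,m]\to[0,\infty)$ be convex with $\ell_n(0)=0$ and $\sup_n\ell_n(m)<\infty$. Assume that for every $\eps>0$ there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{condL}
\ell_n(x)\le(1+\eps)\frac{\sigma^2x^2}2+\tau_nx,\qquad 0\le x\le\delta.
\end{equation}
Then
$$\liminf_{n\to\infty}\frac1H\sup_Q\Big\{m\cH(Q)-\sum_v\ell_n(mQ(v))\Big\}\ge\Phi(m).$$
\end{proposition}

\begin{proof}
Fix $M$ of mass $m$ for which the expression in \eqref{Phi} is finite. We may restrict $M$ to a set $\{\theta\ge-\Theta\}$ and renormalize its mass, at a loss that vanishes as $\Theta\to\infty$. Then $\int\dot\gamma^2$, $\sup|\gamma|$ and $|f(\gamma(0))|$ are bounded on the support of $M$.

Fix a small $\eps>0$. Below, the constants $C$ do not depend on $\eps$ or $n$, and all estimates hold for large $n$. We construct a lattice path that follows a sample of $M$. Random shifts will spread it out, and near its two ends these shifts are made on dyadic scales.

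\smallskip
\emph{Step 1. Construction of $Q$.}
Sample $\gamma$ from $M/m$, and let $i$ be such that $\gamma\in\Omega_i$. If $\gamma(0)\in[l\eps,(l+1)\eps)$, let $\zeta$ be a fixed maximizer of $f$ on the closure of this interval. Then $\zeta$ takes finitely many values, $|\zeta-\gamma(0)|\le\eps$, and $f(\zeta)\ge f(\gamma(0))$.

Put $k_j=\lfloor2^{-j}\eps n\rfloor$ for $0\le j\le j_*$, where $j_*$ is the last index with $k_j\ge n^{1/4}$. Let $R_j=\lceil k_j^{2/3}\rceil$. Define a guiding curve $\Gamma$ by
$$\Gamma(0)=y_n(\zeta),\qquad \Gamma(k)=pk+L\gamma(k/n)\ \text{ for }k_0\le k\le n_i-k_0,\qquad \Gamma(n_i)=y_i,$$
and make it affine on the two remaining intervals.

Divide $[k_0,n_i-k_0]$ into \emph{middle blocks} with lengths between $n^{5/6}$ and $3n^{5/6}$. Divide the two remaining intervals into \emph{outer blocks} at the times $k_j$ and $n_i-k_j$. There are $O(n^{1/6})$ blocks, each of length at least $n^{1/4}$.

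Let $\xi_j$ for $j\ge0$ and $\xi_j'$ for $j\ge1$ be uniform on $\{0,\dots,R_j-1\}$, independent of each other and of $\gamma$. We prescribe the path at the endpoints of the blocks as follows:
\begin{itemize}
\item $\pi_0=\Gamma(0)$ and $\pi_{n_i}=y_i$;
\item $\pi_k=\lfloor\Gamma(k)\rfloor+\xi_0$ at all endpoints of middle blocks;
\item $\pi_k=\lfloor\Gamma(k)\rfloor+\xi_j$ at $k=k_j$, and $\pi_k=\lfloor\Gamma(k)\rfloor+\xi_j'$ at $k=n_i-k_j$, for $j\ge1$.
\end{itemize}
Consider a block of length $K$ with prescribed increment $pK+\Delta$. For a middle block $|\Delta|\le CL\sqrt{K/n}$, and for an outer block $|\Delta|\le CKL/(\eps n)+CK^{2/3}$. So $\Delta/K\to0$ uniformly, and there are paths with the prescribed values. Choose one of them uniformly, and let $Q$ be its law.

\smallskip
\emph{Step 2. Entropy.}
Given the prescribed values, the conditional law of the path has $\cH$ equal to
$$\log b_n(\pi_0)+H\alpha_i+\sum_{\text{blocks}}\log\mathbb P\big(\mathrm{Bin}(K,p)=pK+\Delta\big).$$
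By concavity, $\cH(Q)$ is at least the mean of this quantity. The standard binomial estimate gives, uniformly,
$$-\log\mathbb P\big(\mathrm{Bin}(K,p)=pK+\Delta\big)\le(1+o(1))\frac{\Delta^2}{2pqK}+\log(K+1).$$
The logarithmic terms add up to $o(H)$.

In a middle block, $\Delta$ differs by at most $1$ from $L$ times the increment of $\gamma$. By the Cauchy--Schwarz inequality and \eqref{scales}, the middle blocks contribute at most $H\int\dot\gamma^2+o(H)$. For the outer blocks in $[0,k_0]$,
$$\sum\frac{\Delta^2}K\le C\,\frac{(\Gamma(k_0)-\Gamma(0)-pk_0)^2}{k_0}+C\sum_jk_j^{1/3}\le CH\Big(\int_0^\eps\dot\gamma^2\,dt+\eps^{1/3}\Big).$$
The other end is treated in the same way. By (I2) and dominated convergence,
\begin{equation}\label{entbound}
\liminf_{n\to\infty}\frac{m\cH(Q)}H\ge\int\theta\,dM-o_\eps(1),
\end{equation}
where $o_\eps(1)\to0$ as $\eps\to0$.

\smallskip
\emph{Step 3. Congestion.}
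Call a time $k$ \emph{bad} if $k\le k_{j_*}$, or if $0\le n_i-k\le k_{j_*}$ for some $i$. There are $O(n^{1/4})$ bad times. By convexity, $\sum_y\ell_n(mQ(k,y))\le\ell_n(m)$ for every $k$. So the bad times cost $o(H)$.

At the other times write $Q(v)=Q'(v)+Q''(v)$. Here $Q'$ counts the visits made during the middle part $[k_0,n_i-k_0]$ of the path, and $Q''$ counts the remaining visits. In the rest of the proof, sums over $v$ omit the bad times.

Fix $\gamma$ and a time $k\in[k_{j+1},k_j]$. The conditional law of $\pi_k-\xi_j$ depends on the shifts only through $\xi_j-\xi_{j+1}$, which takes fewer than $R_j+R_{j+1}$ values. For each value of this difference, summing over $\xi_j$ gives a total of at most $1$. Hence
$$\mathbb P(\pi_k=y\mid\gamma)\le\frac{R_j+R_{j+1}}{R_jR_{j+1}}\le Ck^{-2/3}.$$
Near the other end the same bound holds with $n_i-k$ in place of $k$. Since $\sum_yQ''(k,y)\le1$, we obtain
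\begin{equation}\label{Q2}
\max_vQ''(v)\le Cn^{-1/6},\qquad \sum_vQ''(v)^2\le Ck_0^{1/3}\le C\eps^{1/3}H.
\end{equation}

In the middle part, $\pi_k=Y_k+\xi_0$, where $(\gamma,Y_k)$ is independent of $\xi_0$. Therefore $Q'(v)\le1/R_0$. If $(\tilde\gamma,\tilde Y_k)$ is an independent copy, then
$$\sum_yQ'(k,y)^2=R_0^{-2}\,\E\big[(R_0-|Y_k-\tilde Y_k|)_+\,;\ k\text{ is in the middle part of both paths}\big].$$
Given its endpoints, the path in a middle block has variance $O(n^{5/6})=o(L^2)$. So for $k=\lfloor tn\rfloor$ in the middle part, $(Y_k-pk)/L\to\gamma(t)$ in probability. Also $R_0/L$ tends to some $\eta>0$. Thus for almost every $t$,
$$\limsup\, m^2L\sum_yQ'(k,y)^2\le\iint\frac{(\eta-|x-x'|)_+}{\eta^2}\,\rho_M(t,x)\rho_M(t,x')\,dx\,dx'\le\int\rho_M(t,x)^2\,dx,$$
because the kernel has integral $1$. The quantities on the left are bounded by $L/R_0$. Integrating over $t$ and using $\sigma^2/H=L/n$, we get
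\begin{equation}\label{Q1}
\limsup\frac{\sigma^2m^2}H\sum_vQ'(v)^2\le\|\rho_M\|^2.
\end{equation}

We have shown that $Q(v)\to0$ uniformly outside the bad times, so \eqref{condL} applies there. Its linear term contributes $O(n\tau_n)=o(H)$. By \eqref{Q2}, \eqref{Q1} and the triangle inequality in $\ell^2$, the total congestion cost is at most
$$H\Big(\frac12\|\rho_M\|^2+o_\eps(1)+o(1)\Big).$$
Combine this with \eqref{entbound}, let $\eps\to0$, and take the supremum over $M$.
\end{proof}

\subsection{Determinants for matrix weights}
Let $\beta=1$ for real symmetric and $\beta=2$ for Hermitian $N\times N$ matrices, and put $N'=\beta N/2$. A random positive definite matrix $\bW$ is \emph{invariant} if its law is preserved by orthogonal, respectively unitary, conjugation. Let $\bW_{[j]}$ be its upper left $j\times j$ corner, with $\det\bW_{[0]}=1$, and define
\begin{equation}\label{Jl}
J_\bW(w)=\frac1N\max_{0\le j\le N}\big\{jw+\log\E\det\bW_{[j]}\big\},\qquad \ell_\bW(x)=\frac1{N'}\log\E\,\bW_{11}^{-N'x}.
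\end{equation}

The next lemma replaces Theorem \ref{thexact}. Its first part rests on the formula for expected characteristic polynomials that underlies finite free convolution \cite{MSS}. Its second part reduces the model to a scalar one. For reductions of this kind for matrix perpetuities, see \cite{KS}.

\begin{lemma}\label{matrixbounds}
Let $\bZ$ be the partition function of a network with independent invariant weights. Then for all $w\in\R^V$, all $m\in(0,1)$ and all $Q$,
\begin{align}
\frac1N\log\E\det(1+\bZ)&\le\log(1+z(-w))+\sum_vJ_{\bW_v}(w_v),\label{detup}\\
-\frac1{N'}\log\E\det(1+\bZ)^{-\beta/2}&\ge m\cH(Q)-\sum_v\ell_{\bW_v}(mQ(v)).\label{detlow}
\end{align}
\end{lemma}

\begin{proof}
Let $\bB,\bT$ be deterministic positive definite matrices, and put $\bC=\bT^{1/2}\bB^{-1}\bT^{1/2}$. To compute $\E\det(1+\bC\bW)$ we may take $\bC$ diagonal, by invariance, and expand in principal minors. If $e_j$ denotes the elementary symmetric functions of the eigenvalues, this gives
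$$\E\det(\bB+\bT^{1/2}\bW\bT^{1/2})=\det\bB\sum_{j=0}^Ne_j(\bC)\,\E\det\bW_{[j]}\le e^{NJ_\bW(w)}\det(\bB+e^{-w}\bT).$$
Now \eqref{detup} follows from Remark \ref{elim}, by conditioning on the earlier weights and induction.

For a positive definite matrix $\bX$ we have $\det\bX^{-\beta/2}=\pi^{-N'}\int e^{-\langle x,\bX x\rangle}dx$, where the integral is over $\R^N$ or $\mathbb C^N$. By invariance, $\langle\bT^{1/2}x,\bW\bT^{1/2}x\rangle$ has the same law as $\bW_{11}\langle x,\bT x\rangle$. Hence
$$\E\det(\bB+\bT^{1/2}\bW\bT^{1/2})^{-\beta/2}=\E\det(\bB+\bW_{11}\bT)^{-\beta/2}.$$
The same induction gives
$$\E\det(1+\bZ)^{-\beta/2}=\E(1+z(h))^{-N'},$$
where the $h_v=\log(\bW_v)_{11}$ are independent. By \eqref{gibbs},
$$\log(1+z(h))\ge m\log z(h)\ge m\cH(Q)+\sum_vmQ(v)h_v,$$
and \eqref{detlow} follows.
\end{proof}

\section{Universality theorems}\label{main}
We treat free weights first and matrix weights second, and then compute the limit laws. The initial data, the variable $\bZ^{(n)}$ and the measure $\nu$ are those of Section \ref{polymers}.

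\subsection{Free weights}

\begin{theorem}\label{thfree}
Let the weights $\bW_{k,y}$ be free, with a common distribution on $(0,\infty)$ of mean $1$ and variance $\sigma^2\in(0,\infty)$. Then the distribution of $H^{-1}\log\bZ^{(n)}$ converges weakly to $\nu$.
\end{theorem}

\begin{proof}
Put $\ell=-\Lambda_\bW$ and $J(w)=I_\bW(-w)=\sup_x\{xw-\ell(x)\}$. By Lemma \ref{lemS}, $\ell$ is convex and non-negative, and $\ell'(x)\sim\sigma^2x$ as $x\to0$. So \eqref{condL} holds with $\tau_n=0$.

For $0<\varsigma<\sigma^2$ choose $\delta$ with $\ell'(x)\ge\varsigma x$ on $[0,\delta]$. If $0\le w\le\varsigma\delta$, the supremum defining $J(w)$ is attained in $[0,\delta]$, and hence $J(w)\le w^2/(2\varsigma)$. So \eqref{condU} holds too.

Formula \eqref{exact1} and Proposition \ref{upper} give
$$\limsup\frac1HF_{\bZ^{(n)}}(Hs)\le\Psi(s).$$
Lemma \ref{lemS}(2), formula \eqref{exact2} and Proposition \ref{lower} give
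$$\liminf\frac1HF_{\bZ^{(n)}}(Hs)\ge ms+\Phi(m),\qquad 0<m<1.$$
By \eqref{Psi}, the limit exists and equals $\Psi(s)$.

Let $\nu_n$ be the distribution of $H^{-1}\log\bZ^{(n)}$. Since $0\le H^{-1}\log(1+e^{Hx})-x_+\le H^{-1}\log2$, we obtain
\begin{equation}\label{stoploss}
\int(s+x)_+\,\nu_n(dx)\longrightarrow\int(s+x)_+\,\nu(dx),\qquad s\in\R.
\end{equation}
These functions of $s$ are convex, so their one-sided derivatives converge wherever the limit is differentiable. That is, $\nu_n((-s,\infty))\to\nu((-s,\infty))$ whenever $-s$ is not an atom of $\nu$.
\end{proof}

\subsection{Matrix weights}
We consider two families of invariant matrices, real or complex.
\begin{enumerate}
\item[(A)] $\bW=\mathbf O\operatorname{diag}(\lambda_1,\dots,\lambda_N)\mathbf O^*$, where $\mathbf O$ is Haar distributed. The eigenvalues are deterministic, may depend on $N$, and lie in a fixed interval $[1/D,D]$. They satisfy $\frac1N\sum\lambda_i=1$ and $\sigma_N^2:=\frac1N\sum(\lambda_i-1)^2\to\sigma^2>0$.
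\item[(B)] $\vartheta\bW^{-1}$ is a Wishart matrix, with density proportional to $(\det x)^{\vartheta}e^{-\operatorname{tr}x}$ with respect to Lebesgue measure on positive definite matrices. Here $N'/\vartheta\to\sigma^2\in(0,\infty)$.
\end{enumerate}

\begin{theorem}\label{thmatrix}
Let the weights $\bW_{k,y}$ be independent copies of an $N\times N$ matrix of type {\rm(A)} or {\rm(B)}, where $N=N_n$ satisfies $N/n^{2/3}\to\infty$. Then the empirical eigenvalue distribution of $H^{-1}\log\bZ^{(n)}$ converges weakly to $\nu$ almost surely.
\end{theorem}

Put $\tau_n=(Nn^{2/3})^{-1/2}$. Then $\tau_n=o(n^{-2/3})$ and $N\tau_n\to\infty$. The proof rests on two lemmas about the functions \eqref{Jl}.

\begin{lemma}
The functions $J_\bW$ satisfy the assumptions of Proposition \ref{upper}.
\end{lemma}

\begin{proof}
Put $\varrho_j=\E\det\bW_{[j+1]}/\E\det\bW_{[j]}$. We claim that $1=\varrho_0\ge\varrho_1\ge\cdots$, and that for every $0<\varsigma<\sigma^2$ there is $\delta>0$ such that, for large $N$,
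\begin{equation}\label{ratio}
\log\varrho_j\le-\varsigma j/N,\qquad j\le\delta N.
\end{equation}
The claim gives $J_\bW(0)=0$. For $w\le\varsigma\delta/2$ it also gives
$$J_\bW(w)\le\frac1N\sum_{j\ge0}\Big(w-\frac{\varsigma j}N\Big)_+\le\frac wN+\frac{w^2}{2\varsigma}\le\frac{(w+\varsigma/N)^2}{2\varsigma},$$
which implies \eqref{condU}.

In case (B), the Bartlett decomposition shows that the ratios $\det\bW_{[j+1]}/\det\bW_{[j]}$ are independent, and are distributed as $\vartheta$ divided by a Gamma variable of shape $\vartheta+1+\beta j/2$. So $\varrho_j=(1+\beta j/(2\vartheta))^{-1}$, and the claim is clear.

In case (A), $\E\det\bW_{[j]}=e_j/\binom Nj$ with $e_j=e_j(\lambda_1,\dots,\lambda_N)$. Hence
$$\varrho_j=\frac{(j+1)e_{j+1}}{(N-j)e_j}\ge\frac1D,$$
and Newton's inequalities give the monotonicity. Let $e^{(i)}_j$ denote $e_j$ with $\lambda_i$ omitted, and put $e_{-1}=0$. For $1\le j\le\delta N$ with $\delta$ small we have
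$$(j+1)e_{j+1}=Ne_j-\sum_i\lambda_i^2e^{(i)}_{j-1},\qquad e^{(i)}_{j-1}\ge e_{j-1}-De_{j-2}\ge e_{j-1}\Big(1-\frac{D^2j}{N-j}\Big).$$
Moreover $e_{j-1}/e_j\ge j/N$, because $\varrho_{j-1}\le1$. Therefore
$$(N-j)\varrho_j\le N-j(1+\sigma_N^2)(1-C\delta),$$
which gives \eqref{ratio} when $\delta$ is small enough.
\end{proof}

\begin{lemma}
The functions $\ell_\bW$ satisfy the assumptions of Proposition \ref{lower} for every $m\in(0,1)$.
\end{lemma}

\begin{proof}
Write $t=\bW_{11}$. The function $\ell_\bW$ is convex and vanishes at $0$. It is non-negative by Jensen's inequality, since $\E t=1$.

In case (B), $\vartheta/t$ is a Gamma variable of shape $\vartheta+1$. The digamma function is bounded above by the logarithm, so
$$\log\E t^{-a}\le\int_0^a\log\Big(1+\frac{1+s}\vartheta\Big)ds\le\frac{a+a^2/2}\vartheta.$$
Thus $\ell_\bW(x)\le N'x^2/(2\vartheta)+x/\vartheta$, which is enough.

In case (A) we have $\ell_\bW(x)\le x\log D$, so only \eqref{condL} needs proof. The variable $t$ is distributed as $\sum\lambda_iG_i/G$, where the $G_i$ are independent Gamma variables of shape $\beta/2$ and $G=\sum G_i$. By the Lukacs property $G$ is independent of this ratio, and $\E G=N'$. For $|s|\le N'/(2D)$, Jensen's inequality gives
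\begin{equation}\label{subg}
\log\E e^{s(t-1)}\le\log\E e^{s(t-1)G/N'}=-\frac\beta2\sum_i\log\Big(1-\frac{s(\lambda_i-1)}{N'}\Big)\le\frac{\sigma_N^2s^2}{2N'}\Big(1+\frac{C|s|}{N'}\Big).
\end{equation}
Since $|t-1|\le D$, it follows that $\log\E e^{s(t-1)}\le Cs^2/N'$ for all real $s$. Integrating over a Gaussian $s$, we get
\begin{equation}\label{subg2}
\log\E e^{b(t-1)^2}\le Cb/N',\qquad 0\le b\le N'/C.
\end{equation}
On $[1/D,D]$ we have $-\log t\le-(t-1)+C(t-1)^2$. Apply H\"older's inequality with exponents $1+\eps$ and $(1+\eps)/\eps$, and use \eqref{subg} and \eqref{subg2}. For $x\le\delta(\eps)$ this gives
$$\ell_\bW(x)\le(1+\eps)\frac{\sigma_N^2x^2}2(1+Cx)+\frac{Cx}{N'},$$
which implies \eqref{condL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmatrix}]
Fix $s\in\R$ and put $X_n=N^{-1}\log\det(1+e^{Hs}\bZ^{(n)})$. Apply Lemma \ref{matrixbounds} to $e^{Hs}\bZ^{(n)}$, with deterministic choices of $w$, $m$ and $Q$. By Markov's inequality, $X_n$ exceeds the right side of \eqref{detup} by more than $1$ with probability at most $e^{-N}$. Likewise, it falls below the right side of \eqref{detlow} by more than $1$ with probability at most $e^{-N'}$.

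These probabilities are summable in $n$. The two lemmas and Propositions \ref{upper} and \ref{lower} therefore show that $X_n/H\to\Psi(s)$ almost surely. Hence, almost surely, \eqref{stoploss} holds for the empirical distributions at all rational $s$, and by monotonicity at all $s$. We conclude as in Theorem \ref{thfree}.
\end{proof}

\subsection{The limit laws}
We now solve \eqref{Phi} in the basic cases. The optimal profile is the parabola found in \cite{KK,KMS}, and we include a short proof of its optimality.

\begin{lemma}\label{kepler}
Suppose that there is a single point $(t,x)$, with $\alpha_1=0$. Then
\begin{align*}
\Phi(m)&=-m\frac{x^2}t-\frac35\Big(\frac{3\pi}2\Big)^{2/3}t^{1/3}m^{5/3}&&\text{for point data},\\
\Phi(m)&=-\frac35\Big(\frac{3\pi}4\Big)^{2/3}t^{1/3}m^{5/3}&&\text{for flat data}.
\end{align*}
For flat data there is an optimal $M$ whose paths stay within $(6mt^2/\pi^2)^{1/3}$ of $x$.
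\end{lemma}

\begin{proof}
For flat data we may assume $x=0$ by translation. For point data, subtracting the straight line from $(0,0)$ to $(t,x)$ lowers $\int\dot\gamma^2$ by $x^2/t$ and preserves $\|\rho_M\|$. So we may assume $x=0$ here as well.

Let $M$ have mass $m$ and finite cost
$$\mathcal E(M)=\iint\dot\gamma^2\,ds\,M(d\gamma)+\frac12\|\rho_M\|^2.$$
Put $R(s)^2=\frac5m\int\gamma(s)^2M(d\gamma)$ and $R_*=\max R$. By the Cauchy--Schwarz inequality, $\int\dot\gamma(s)^2M(d\gamma)\ge\frac m5\dot R(s)^2$.

At a fixed time $s$, compare $\rho=\rho_M(s,\cdot)$ with $\rho_*(y)=\frac{3m}{4R}(1-y^2/R^2)_+$. We have
$$\int\rho\rho_*\ge\frac{3m}{4R}\int\rho(y)\Big(1-\frac{y^2}{R^2}\Big)dy=\frac{3m^2}{5R}=\int\rho_*^2,$$
and hence $\int\rho^2\ge3m^2/(5R)$. Writing $1/R=1/R_*+(1/R-1/R_*)$ and using the inequality of arithmetic and geometric means, we get
\begin{equation}\label{keplerineq}
\mathcal E(M)\ge\int_0^t\Big(\frac m5\dot R^2+\frac{3m^2}{10R}\Big)ds\ge\frac{3m^2t}{10R_*}+\frac{\sqrt{6m^3}}5\int_0^t|\dot R|\sqrt{\frac1R-\frac1{R_*}}\,ds.
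\end{equation}

Put $j=2$ for point data and $j=1$ for flat data. Then $R$ vanishes at $j$ of the two ends of $[0,t]$, so it crosses $[0,R_*]$ at least $j$ times. The last integral in \eqref{keplerineq} is therefore at least $j\frac\pi2\sqrt{R_*}$. The resulting lower bound is smallest at
$$R_*=\Big(\frac{6mt^2}{j^2\pi^2}\Big)^{1/3},$$
where it equals $\frac35(3\pi j/4)^{2/3}t^{1/3}m^{5/3}$.

For this value of $R_*$, a solution of $\dot R^2=\frac{3m}2(1/R-1/R_*)$ passes between $0$ and $R_*$ in time exactly $t/j$. Take the solution that goes from $0$ to $R_*$ and back if $j=2$, and from $R_*$ to $0$ if $j=1$. Let $M$ be $m$ times the law of $\gamma=\xi R$, where $\xi$ has density $\frac34(1-\xi^2)_+$. Then all the inequalities above are equalities.
\end{proof}

\begin{corollary}\label{onepoint}
Let the weights be as in Theorem \ref{thfree} or Theorem \ref{thmatrix}, and let $k=\lfloor tn\rfloor$ and $y=\lfloor pk+xL\rfloor$. Then the distribution of $H^{-1}\log\bZ_{k,y}$ converges to the law of
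$$-\frac{x^2}t-t^{1/3}\Big(\frac{3\pi U}2\Big)^{2/3}\ \text{ for point data},\qquad -t^{1/3}\Big(\frac{3\pi U}4\Big)^{2/3}\ \text{ for flat data},$$
where $U$ is uniform on $(0,1)$. In particular, \eqref{intro} holds.
\end{corollary}

\begin{proof}
Differentiate the formulas of Lemma \ref{kepler}. For \eqref{intro} take $(t,x)=(1,0)$, and note that $\log\big(\binom nip^iq^{n-i}\big)=O(\log n)$ for $i=\lfloor pn\rfloor$.
\end{proof}

\begin{remark}
The density $\pi^{-1}\sqrt{|x|}$ in \eqref{intro} is the asymptotic density of the Airy point process, cut off where its mass reaches $1$. Up to a dilation, the limit is the free extreme value law of Ben Arous and Voiculescu \cite{BAV} with bounded support and exponent $3/2$.
\end{remark}

The next result identifies the correlation length. Recall from \cite{BAV} that the free maximum of two variables with distribution function $G$ has distribution function $(2G-1)_+$.

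\begin{corollary}
Take flat data and the two points $(1,0)$ and $(1,x)$, $x\neq0$, with $\alpha_1=\alpha_2=0$. Let $\nu^x$ be the limit law in Theorems \ref{thfree} and \ref{thmatrix}. Let $\nu^0$ be the limit law for the single point $(1,0)$, and let $G$ be its distribution function. Then $\nu^x\to\nu^0$ as $x\to0$, whereas for $|x|\ge2(3/\pi^2)^{1/3}$ the distribution function of $\nu^x$ is $(2G-1)_+$.
\end{corollary}

\begin{proof}
Let $\Phi_x$ and $\Phi_0$ be the corresponding functions \eqref{Phi}. Clearly $\Phi_x\ge\Phi_0$. Inequality \eqref{keplerineq} still holds for two points, now with $R(1)\le\sqrt5|x|$. Its last integral is at least $\frac\pi2\sqrt{R_*}-2\sqrt{R(1)}$, and hence $\Phi_x\le\Phi_0+C|x|^{1/2}$. Convergence of concave functions implies convergence of their derivatives almost everywhere, so $\nu^x\to\nu^0$.

Next, split $M=M_1+M_2$ according to the endpoint. We have $\|\rho_M\|^2\ge\|\rho_{M_1}\|^2+\|\rho_{M_2}\|^2$, so $\Phi_x(m)\le2\Phi_0(m/2)$ by concavity. If $|x|\ge2(3/\pi^2)^{1/3}$, the two optimal measures of mass $m/2$ from Lemma \ref{kepler} occupy disjoint regions, and equality holds. Then $\nu^x$ is the law of $\Phi_0'(U/2)$, whose distribution function is $(2G-1)_+$.
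\end{proof}

Finally, the moment assumption in Theorem \ref{thfree} cannot be dropped.

\begin{corollary}
Let the weights be free, with a common distribution on $(0,\infty)$ of mean $1$ and infinite variance, and take point data. Then for every $A>0$, the distribution of $n^{-1/3}\log\bZ_{n,\lfloor pn\rfloor}$ gives mass tending to $0$ to $[-A,\infty)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemS}(3), $\ell'(x)/x\to\infty$ as $x\to0$. So \eqref{condU} holds for every $\sigma>0$, and the upper bound in the proof of Theorem \ref{thfree} is valid for every choice of $\sigma$ in \eqref{scales}. For $s>0$ it gives
$$\limsup\nu_n([-s,\infty))\le\frac{\Psi(2s)}s\le2\nu([-2s,0]),$$
where $\nu$ is the law in \eqref{intro}. Take $s=An^{1/3}/H=A(2pq/\sigma^4)^{1/3}$ and let $\sigma\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABO} J. Arista, E. Bisi and N. O'Connell. Matrix Whittaker processes. \emph{Probab. Theory Related Fields}, 187:203--257, 2023.

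\bibitem{AJ} O. Arizmendi and S. G. G. Johnston. Free probability via entropic optimal transport. arXiv:2309.12196.

\bibitem{BO} G. Barraquand and Z. Ouyang. Stationary inverse-Wishart polymers. Preprint, 2025.

\bibitem{BKS} S. Belinschi, B. Ko{\l}odziejek and K. Szpojankowski. Free perpetuities I: existence, subordination and tail asymptotics. Preprint, 2025.

\bibitem{BAV} G. Ben Arous and D. V. Voiculescu. Free extreme values. \emph{Ann. Probab.}, 34:2037--2059, 2006.

\bibitem{BV} H. Bercovici and D. Voiculescu. Free convolution of measures with unbounded support. \emph{Indiana Univ. Math. J.}, 42:733--773, 1993.

\bibitem{Bi} P. Biane. Processes with free increments. \emph{Math. Z.}, 227:143--174, 1998.

\bibitem{BCR} A. Borodin, I. Corwin and D. Remenik. Log-gamma polymer free energy fluctuations via a Fredholm determinant identity. \emph{Comm. Math. Phys.}, 324:215--232, 2013.

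\bibitem{CN} H. Chaumont and C. Noack. Characterizing stationary $1+1$ dimensional lattice polymer models. \emph{Electron. J. Probab.}, 23, 2018.

\bibitem{CBG} F. Concetti, D. Belius and G. Genovese. Variational formula for the logarithmic potential of free additive convolutions. arXiv:2506.19064.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{GBL} T. Gauti\'e, J.-P. Bouchaud and P. Le Doussal. Matrix Kesten recursion, inverse-Wishart ensemble and fermions in a Morse potential. \emph{J. Phys. A}, 54:255201, 2021.

\bibitem{HM} U. Haagerup and S. M\"oller. The law of large numbers for the free multiplicative convolution. In \emph{Operator Algebra and Dynamics}, pages 157--186. Springer, 2013.

\bibitem{HS} U. Haagerup and H. Schultz. Brown measures of unbounded operators affiliated with a finite von Neumann algebra. \emph{Math. Scand.}, 100:209--263, 2007.

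\bibitem{KMS} A. Kamenev, B. Meerson and P. V. Sasorov. Short-time height distribution in the one-dimensional Kardar--Parisi--Zhang equation: starting from a parabola. \emph{Phys. Rev. E}, 94:032108, 2016.

\bibitem{KS} B. Ko{\l}odziejek and K. Szpojankowski. On the empirical spectral distribution of matrix perpetuities. arXiv:2605.31054.

\bibitem{KK} I. V. Kolokolov and S. E. Korshunov. Explicit solution of the optimal fluctuation problem for an elastic string in a random medium. \emph{Phys. Rev. E}, 80:031107, 2009.

\bibitem{KLD} A. Krajenbrink and P. Le Doussal. Integrable matrix probabilistic diffusions and the matrix stochastic heat equation. arXiv:2410.01764.

\bibitem{LS} F. Lehner and K. Szpojankowski. Boolean cumulants and subordination in free probability. \emph{Random Matrices Theory Appl.}, 10:2150036, 2021.

\bibitem{LT} Y. Lin and L.-C. Tsai. A lower-tail limit in the weak noise theory. arXiv:2210.05629.

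\bibitem{LiS} P.-L. Lions and P. E. Souganidis. A convergence result for a local planning problem for mean field games and rigorous proof of a Freidlin--Ventchel-type large deviations principle for the $1+1$ KPZ equation. arXiv:2401.02024.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava. Finite free convolutions of polynomials. \emph{Probab. Theory Related Fields}, 182:807--848, 2022.

\bibitem{MY} H. Matsumoto and M. Yor. An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals. II. \emph{Nagoya Math. J.}, 162:65--86, 2001.

\bibitem{Mog} A. A. Mogul'skii. Large deviations for trajectories of multi-dimensional random walks. \emph{Theory Probab. Appl.}, 21:300--315, 1976.

\bibitem{OY} N. O'Connell and M. Yor. Brownian analogues of Burke's theorem. \emph{Stochastic Process. Appl.}, 96:285--304, 2001.

\bibitem{Sep} T. Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.}, 40:19--73, 2012.

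\bibitem{Sw} M. \'Swieca. The Matsumoto--Yor property in free probability via subordination and Boolean cumulants. arXiv:2109.12545.

\bibitem{SzL} K. Szpojankowski. On the Lukacs property for free random variables. \emph{Studia Math.}, 228:55--72, 2015.

\bibitem{SzMY} K. Szpojankowski. On the Matsumoto--Yor property in free probability. \emph{J. Math. Anal. Appl.}, 445:374--393, 2017.

\bibitem{Tu} G. H. Tucci. Limits laws for geometric means of free random variables. \emph{Indiana Univ. Math. J.}, 59:1--13, 2010.

\end{thebibliography}
\end{document}
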